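# A nearly optimal rate in Weyl's equidistribution theorem over $\mathbb F_q[t]$ in small characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative form of the equidistribution theorem of Lê, Liu and Wooley, under the optimal hypothesis on the exponents. For general polynomials of degree $D$, earlier estimates in small characteristic save a power of order $D^{-2}$ at best. In characteristic 2 we save a power of order $1/(D\log^3D)$, and we show that more than $2/D$ is impossible. We also pass $D^{-2}$ in characteristics 3 and 5. In every characteristic we obtain the sharp major arc exponent $1/D$. The proof does not use Vinogradov's mean value theorem.

## 1. Introduction

Let $q$ be a power of a prime $p$. Put $A=\mathbb F_q[t]$, $K_\infty=\mathbb F_q((1/t))$ and $G_N=\{x\in A:\deg x<N\}$. For $\alpha=\sum a_it^i\in K_\infty$ write
$$|\alpha|=q^{\deg\alpha},\qquad \{\alpha\}=\sum_{i<0}a_it^i,\qquad \|\alpha\|=|\{\alpha\}|,\qquad e(\alpha)=\exp\big(2\pi i\operatorname{tr}(a_{-1})/p\big).$$
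Let $\lambda$ be Haar probability measure on $\mathbb T=\{|\alpha|<1\}$, and let $\mathbb E$ denote an average. For $f=\sum\alpha_rx^r\in K_\infty[x]$, the Weyl sum and the discrepancy are
$$S_N(f)=\mathbb E_{x\in G_N}e(f(x)),\qquad \Delta_N(f)=\sup_Z\big|\mathbb E_{x\in G_N}1_Z(\{f(x)\})-\lambda(Z)\big|,$$
where $Z$ runs over the cylinder sets of $\mathbb T$. Call $k$ *isolated* for $f$ if $p\nmid k$ and $\alpha_{p^vk}=0$ for all $v\ge1$.

### Previous results

Carlitz [Ca] proved the analogue of Weyl's theorem for $\deg f<p$. Lê, Liu and Wooley [LLW, Theorem 1.4] proved equidistribution when $\alpha_k$ is irrational, $p\nmid k$, and $p\mid\binom r{p^vk}$ for all $v\ge1$ and all exponents $r$ of $f$. They conjectured that an irrational $\alpha_k$ with $k$ isolated suffices.

The conjecture was proved by Ackelsberg [Ac], using work of Bergelson and Leibman [BL], and by Champagne, Ge, Lê, Liu and Wooley [CGLLW]. See [AB] for equidistribution along progressions, and [Ac, BL, Ch] for several variables. The qualitative question is thus settled, and what remains is the rate.

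The best quantitative results in arbitrary characteristic are [LLW, Theorems 3.1 and 4.1, Proposition 4.2] and [CGLLW, Theorem 4.3]. They say that if $k$ is isolated and $|S_N(f)|\ge q^{-\eta}$ with $\eta\le cN$, then some $g\ne0$ satisfies
$$\max(|g|,\ q^{kN}\|g\alpha_k\|)\le q^{C\eta+\varepsilon N}.$$
Lê and Lott [LL] obtained an $\varepsilon$-free version. These results rest on Vinogradov's mean value theorem. For a general polynomial of degree $D$, the proof in [LLW] gives $1/c$ and $C$ of order $D^2$ for the leading coefficient, and larger $C$ for lower coefficients.

Over $\mathbb Z$, the optimal mean value theorem [BDG] likewise gives an exponent of order $D^{-2}$, whereas $1/D$ is conjectured [Mo, Chapter 3]. For the sums in Waring's problem over $\mathbb F_q[t]$, Sawin [Sa] and Hase-Liu [HL] go further by geometric methods when $p$ and $q$ are large in terms of the degree.

### New results

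Fix $D\ge1$. Put $L=\lfloor\log_pD\rfloor$, $\sigma=(p-1)(L+1)$ and
$$J=400(L+1)\sum_{s=1}^{\sigma}\sum_{i=1}^s2^i\,p^{L-\lfloor (i-1)/(p-1)\rfloor}.\tag{1}$$
We check in Section 5 that
$$J\le400D(\log_2D+2)^3\quad(p=2),\qquad J\ll_pD^{(p-1)/\log_2p}\log 2D\quad(p\text{ odd}).\tag{2}$$
In particular $J\ll D^{1.27}$ for $p=3$, and $J\ll D^{1.73}$ for $p=5$.

Call $f$ *reduced* if all its exponents are prime to $p$. Every Weyl sum has the same modulus as that of a reduced polynomial (Section 2). The *height* of a reduced polynomial is
$$H_N(f)=\min_{0\ne g\in A}\max\Big(|g|,\ \max_kq^{kN}\|g\alpha_k\|\Big).$$
Call $\alpha$ *Diophantine* if $\inf_{g\ne0}|g|^2\|g\alpha\|>0$. Almost every $\alpha$ is Diophantine, by Borel–Cantelli. From now on, implied constants depend only on $q$, $D$ and the number of variables, unless indicated otherwise.

**Theorem A.** *Let $\deg f\le D$ and let $k$ be isolated for $f$. Then*
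$$\Delta_N(f)\ll H_N(\alpha_kx^k)^{-1/(D+1)}+q^{-N/J}.$$
*In particular, $\Delta_N(f)\to0$ if $\alpha_k$ is irrational, and $\Delta_N(f)\ll_{\alpha_k}q^{-N/J}$ if $\alpha_k$ is Diophantine. Both conclusions are uniform in the other coefficients.*

**Theorem B.** *For every reduced $f$ of degree at most $D$,*
$$|S_N(f)|\ll H_N(f)^{-1/D}+q^{-N/J}.$$

To put this in classical form, suppose that some coefficient satisfies $|\alpha_k-a/g|\le|g|^{-2}$ with $(a,g)=1$. Then $\|g'\alpha_k\|\ge1/|g|$ for $0<|g'|<|g|$, so
$$|S_N(f)|\ll\big(|g|^{-1}+|g|q^{-kN}\big)^{1/D}+q^{-N/J}.$$

**Theorem C.**

1. *If $D\ge2$ and $p\nmid D$, the exponent $1/D$ in Theorem B cannot be increased.*
2. *For each power $Q\ge3$ of $p$ there is a Diophantine $\alpha$ such that, for all large $N$,*
$$S_N(\alpha x^{Q+1})=q^{-\lceil N/Q\rceil},\qquad \Delta_N(\alpha x^{Q+1})\ge q^{-\lceil N/Q\rceil-1}.$$

Let $\delta(D)$ be the supremum of those $\delta$ for which $\Delta_N(f)\ll_fq^{-\delta N}$ whenever $\deg f\le D$ and $f$ has a Diophantine coefficient at an isolated exponent. For $p=2$, take $Q$ to be the largest power of 2 below $D$. Theorems A and C then give the following.

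**Corollary.** *In characteristic 2, for $D\ge5$,*
$$\frac1{400D(\log_2D+2)^3}\le\delta(D)\le\frac2D.$$

For $p\ge7$, the number (1) grows faster than $D^2$. So for general polynomials in those characteristics, our second term does not improve on what Vinogradov's method gives for the leading coefficient. However, if all exponents of $f$ have base-$p$ digit sum at most $s_0$, then Theorems A and B hold with
$$J=1600\cdot2^{s_0}D(L+1).\tag{3}$$
For fixed $s_0\ge2$, Theorem C shows that this is optimal up to a factor $O_{p,s_0}(\log D)$, in every characteristic. Theorem 5 below is a version in several variables.

### Method

We difference once, apply an inductive hypothesis for many shifts, and find a common denominator. This is the pattern of the quantitative Weyl theorem in [GT]. As in [BL], the number of differencing steps is governed by digit sums rather than by the degree.

In characteristic 2 there are about $\log_2D$ steps, so we can afford to lose only a factor 2 in the exponent at each one. The main point is to make every other loss additive. Lemma 1 finds a common denominator at a cost almost independent of its size. Lemma 2 separates the Frobenius powers in a differenced coefficient, while enlarging the denominator only by a constant factor.

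We use four standard facts.

* **Orthogonality.** $\mathbb E_{x\in G_M}e(\alpha x)$ equals $1$ if $\|\alpha\|<q^{-M}$, and $0$ otherwise.
* **Divisor bound.** A nonzero $d\in A$ has $O_\varepsilon(|d|^\varepsilon)$ monic divisors.
* **Self-duality.** If $\psi$ is a nontrivial continuous additive character of a local field, then every continuous additive character is $z\mapsto\psi(cz)$ for a unique $c$.
* **Weil's bound.** If $P\in\mathbb F_\ell[x]$ has degree $m$ prime to $p$ and $\chi$ is a nontrivial additive character, then $|\sum_x\chi(P(x))|\le(m-1)\sqrt\ell$.

We also use freely that $\|\cdot\|$ is ultrametric, that $\|g\alpha\|\le|g|\|\alpha\|$ for $g\in A$, and that $e(\alpha)=1$ when $\|\alpha\|\le q^{-2}$.

## 2. Reduction and three lemmas

Define the additive map
$$\mathcal C\Big(\sum a_it^i\Big)=\sum_ja_{pj+p-1}^{1/p}t^j.$$
Comparing coefficients gives $\mathcal C(z^p\alpha)=z\,\mathcal C(\alpha)$ and $e(\mathcal C\alpha)=e(\alpha)$. Hence $e(\alpha z^p)=e(\mathcal C(\alpha)z)$.

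For a multi-index $k\in\mathbb Z_{\ge0}^n$, let $|k|$ be the sum of its coordinates, and $s(k)$ the sum of all their base-$p$ digits. Call $k$ *primitive* if some coordinate is prime to $p$. A polynomial in $n$ variables is *reduced* if all its exponents are primitive. For $f=\sum\alpha_kx^k$ put
$$f^\flat=\sum_{k\text{ primitive}}\Big(\sum_{v\ge0}\mathcal C^v(\alpha_{p^vk})\Big)x^k.$$
Then $e(f(x))=e(f(0))\,e(f^\flat(x))$. Passing to $f^\flat$ increases neither the degree nor the largest digit sum. This reduction is from [LLW, §5] for $q=p$, and from [CGLLW, §3] in general.

The first lemma is an additive energy argument for fractions, in the spirit of [BM].

**Lemma 1 (common denominator).** *Let $G$ be a finite abelian group, let $X\subset G$ have density $\delta>0$, and let $T\ge1$. Let $\beta_j:G\to K_\infty$ be finitely many additive maps, and let $0<\varepsilon_j<T^{-3}$. Suppose that for each $x\in X$ there is $d(x)\in A$ with*
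$$0<|d(x)|\le T,\qquad \|d(x)\beta_j(x)\|\le\varepsilon_j\quad\text{for all }j.$$
*Then there is $d\in A$ with $0<|d|\le T$ such that the subgroup*
$$\{x\in G:\|d\beta_j(x)\|\le\varepsilon_j\text{ for all }j\}$$
*has index at most $432\,\tau^6\delta^{-16}$. Here $\tau$ is the largest number of monic divisors of a nonzero polynomial of absolute value at most $T$.*

*Proof.* Choose $a_j(x)\in A$ with $|d(x)\beta_j(x)-a_j(x)|\le\varepsilon_j$. After removing common factors, we may assume that $d(x)$ is the monic least common denominator of the fractions $a_j(x)/d(x)$.

Suppose that $x_1+x_2=x_3+x_4$ with all $x_i\in X$, and write $d_i=d(x_i)$. By additivity of $\beta_j$, the polynomial
$$d_1d_2d_3d_4\Big(\frac{a_j(x_1)}{d_1}+\frac{a_j(x_2)}{d_2}-\frac{a_j(x_3)}{d_3}-\frac{a_j(x_4)}{d_4}\Big)$$
has absolute value at most $T^3\varepsilon_j<1$, so it vanishes. Thus $d_1$ divides $\operatorname{lcm}(d_2,d_3,d_4)$, and therefore
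$$d_1=\operatorname{lcm}\big((d_1,d_2),(d_1,d_3),(d_1,d_4)\big).\tag{4}$$

Put $\mu=\delta^4/(6\tau)$. Call a monic $g$ *popular* if $\{x\in X:g\mid d(x)\}$ has density at least $\mu$ in $G$. These densities sum to at most $\tau$, so there are at most $\tau/\mu$ popular polynomials.

Choose a solution of $x_1+x_2=x_3+x_4$ in $G$ uniformly at random. By Cauchy–Schwarz, all four entries lie in $X$ with probability at least $\delta^4$. For each $i\in\{2,3,4\}$, the entries $x_1,x_i$ are independent and uniform. So the probability that both lie in $X$ and $(d_1,d_i)$ is unpopular is at most $\tau\mu$.

By (4), with probability at least $\delta^4-3\tau\mu=\delta^4/2$, we have $x_1\in X$ and $d_1$ is the lcm of three popular polynomials. Hence $d(x)$ takes a single value $d$ on a set of density at least
$$\frac{\delta^4}2\Big(\frac\mu\tau\Big)^3=\frac{\delta^{16}}{432\tau^6}.$$
This set lies in the stated subgroup. ∎

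**Lemma 2 (separation).** *There are $w\in A\setminus\{0\}$ and $\kappa\ge\deg w$, depending only on $p$ and $L$, with the following property. Every subgroup $V\le G_N$ of index at most $q^r$ contains a subgroup $V'$, of index at most $q^{(2L+1)r+2Lp^L}$ in $G_N$, such that whenever*
$$\beta(y)=\sum_{m=0}^L\gamma_my^{p^m}+\sum_{v=1}^L\mathcal C^v(\gamma_{-v}y)\qquad(\gamma_m\in K_\infty)\tag{5}$$
*satisfies $\|\beta(y)\|\le\varepsilon$ on $V$, we have*
$$\|w\gamma_my^{p^m}\|\le q^\kappa\varepsilon\qquad(y\in V',\ 0\le m\le L).$$

*Proof.* Put $U=t^{p^L}$ and $V'=\{y\in A:U^iy\in V\text{ for }0\le i\le2L\}$. The index bound is trivial if $N\le2Lp^L$. Otherwise it holds because $V'$ is the kernel of a homomorphism $G_{N-2Lp^L}\to(G_N/V)^{2L+1}$.

For $-L\le m\le L$, let $\phi_m(y)$ be the term of (5) containing $\gamma_m$. Then
$$\phi_m(Uy)=z_m\phi_m(y),\qquad z_m=t^{p^{L+m}}.$$
The $z_m$ are distinct elements of $A$. Write $P_m(Y)=\prod_{m'\ne m}(Y-z_{m'})=\sum_{i=0}^{2L}c_{m,i}Y^i$. Then
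$$\sum_{i=0}^{2L}c_{m,i}\,\beta(U^iy)=P_m(z_m)\,\phi_m(y).$$
So $\|P_m(z_m)\phi_m(y)\|\le\varepsilon\max_i|c_{m,i}|$ on $V'$. Take $w=\prod_{m=0}^LP_m(z_m)$ and $\kappa$ large enough. ∎

**Lemma 3 (gain of precision).** *Let $V'\le G_N$ have index at most $q^\rho$, where $\rho$ is an integer and $2\rho+1\le N$. There is a nonzero $g\in A$ with $\deg g\le\rho$ and the following property. If $Q$ is a power of $p$, $\varepsilon<q^{-Q(\rho+1)}$, and $\|\gamma y^Q\|\le\varepsilon$ on $V'$, then*
$$\|\gamma g^Q\|\le\varepsilon\,q^{-Q(N-2\rho-1)}.$$

*Proof.* Every subgroup of $G_N$ of order $q^{\rho+1}$ meets $V'$ nontrivially. Choose $0\ne g\in V'\cap G_{\rho+1}$, and put $\theta=\{\gamma g^Q\}$. We show by induction that $|\theta|q^{Qa}\le\varepsilon$ for $0\le a\le N-2\rho-1$. The case $a=0$ holds because $g\in V'$.

Let $a\ge1$. Since $gt^aG_{\rho+1}\subset G_N$, there is a nonzero $y\in G_{\rho+1}$ with $gt^ay\in V'$. Thus $\|\theta(t^ay)^Q\|\le\varepsilon$. By the case $a-1$,
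$$|\theta(t^ay)^Q|\le\varepsilon q^{Q(\rho+1)}<1.$$
Hence $|\theta|q^{Qa}\le|\theta(t^ay)^Q|=\|\theta(t^ay)^Q\|\le\varepsilon$. ∎

## 3. The inverse theorem

In this section there are $n$ variables, and $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. The base-$p$ expansion of a primitive $k$ with $s(k)=s$ can be written
$$k=\sum_{i=1}^sp^{m_i}\mathbf e_{c_i},\qquad m_1\ge\dots\ge m_s=0.$$
For a tuple $R=(R_1,\dots,R_s)$ of positive integers, let $\mathcal K(R)$ be the set of such $k$ with $|k|\le D$ and $p^{m_i}\le R_i$ for all $i$. Put
$$B(R)=100n(L+1)\sum_{i=1}^s2^iR_i.$$

The next proposition treats the coefficients of largest digit sum. The weight $W$ will later absorb the terms that have already been treated.

**Proposition 4.** *Let $B=B(R)$, and let $\eta$ be sufficiently large in terms of $q,n,D,R$. Let $u\ge0$ be an integer with $u+4B\eta<N$, and let $0\ne d_0\in A$ have degree at most $u$. Let $W:G_N^n\to\mathbb C$ satisfy $|W|\le1$ and be invariant under translation by $(d_0G_{N-u})^n$.*

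*Let $f=\sum\alpha_kx^k$ be reduced, of degree at most $D$, with all digit sums at most $s$. If*
$$\big|\mathbb E_{x\in G_N^n}W(x)e(f(x))\big|\ge q^{-\eta},$$
*then there is $d\in A$ with*
$$0<|d|\le q^{B\eta},\qquad \|dd_0\alpha_k\|\le q^{-|k|N+u+B\eta}\quad(k\in\mathcal K(R)).$$

*Proof.* We use induction on $s$. If $s=1$, then $f$ is linear. For $y\in G_{N-u}$, translation by $d_0y\mathbf e_c$ multiplies the nonzero average by $e(d_0\alpha_{\mathbf e_c}y)$. This factor must therefore be 1. Orthogonality gives $\|d_0\alpha_{\mathbf e_c}\|<q^{-N+u}$, and we take $d=1$.

Let $s\ge2$. Put $R'=(R_2,\dots,R_s)$, $B'=B(R')$ and
$$b=B'(2\eta+1),\qquad \rho=\lceil33(2L+1)\eta\rceil+2Lp^L.$$
We have $B=2B'+200n(L+1)R_1$, and $\rho\le66(L+1)\eta$ for large $\eta$. Since $66(n+2)\le198n$, it follows for large $\eta$ that
$$b+\kappa+(n+2)R_1(\rho+1)\le B\eta.\tag{6}$$

*Step 1: differencing.* Put $W_h(x)=W(x+h)\overline{W(x)}$, which has the same invariance as $W$. Let $f_h(x)=\sum_j\beta_j(h)x^j$ be the reduced form of $f(x+h)-f(x)$. Squaring the hypothesis gives
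$$\mathbb E_{h\in G_N^n}\big|\mathbb E_xW_h(x)e(f_h(x))\big|\ge q^{-2\eta}.$$
So the inner average has modulus at least $q^{-2\eta-1}$ for all $h$ in a set $X$ of density at least $q^{-2\eta}/2$.

By Lucas' theorem, a nonzero term $\binom kl\alpha_kh^lx^{k-l}$ has $s(k-l)=s(k)-s(l)$. Hence all digit sums in $f_h$ are at most $s-1$.

Let $j\in\mathcal K(R')$. A term contributes to $\beta_j$ only if $k-l=p^vj$ for some $v\ge0$. This forces $s(l)=1$, say $l=p^m\mathbf e_c$. If $v\ge1$, then $m=0$, because $k$ is primitive. Thus
$$\beta_j(h)=\sum_{c=1}^n\Bigg(\sum_{m=0}^L\binom{j_c+p^m}{p^m}\alpha_{j+p^m\mathbf e_c}h_c^{p^m}+\sum_{v=1}^L\mathcal C^v\big(\alpha_{p^vj+\mathbf e_c}h_c\big)\Bigg).\tag{7}$$
In particular, $\beta_j$ is additive.

*Step 2: a common denominator.* Put $\varepsilon_j=q^{-|j|N+u+b}$. By (6), $u+4b<N$. We may therefore apply the inductive hypothesis with $2\eta+1$ in place of $\eta$. For each $h\in X$ it gives $d(h)$ with
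$$0<|d(h)|\le q^b,\qquad\|d(h)d_0\beta_j(h)\|\le\varepsilon_j\quad(j\in\mathcal K(R')).$$
Also $\varepsilon_j<q^{-3b}$, so Lemma 1 applies to the maps $d_0\beta_j$ with $T=q^b$. The divisor bound with exponent $1/(24B')$ gives $\tau^6\ll q^{\eta/2}$. For large $\eta$ we obtain $d_1$ with $0<|d_1|\le q^b$, and a subgroup $V\le G_N^n$ of index at most $q^{33\eta}$, such that
$$\|d_1d_0\beta_j(h)\|\le\varepsilon_j\qquad(h\in V,\ j\in\mathcal K(R')).$$

*Step 3: recovering the coefficients.* For each $c$, the subgroup $V_c=\{y\in G_N:y\mathbf e_c\in V\}$ has index at most $q^{33\eta}$. Lemma 2 gives a subgroup $V_c'$ of index at most $q^\rho$ in $G_N$. By (6), $2\rho+1\le N$, so Lemma 3 gives a polynomial $g_c$ for $V'_c$. Note that $g_c$ does not depend on $j$. Put
$$d=d_1w\prod_{c=1}^ng_c^{R_1}.$$
By (6), $\deg d\le b+\kappa+nR_1\rho\le B\eta$.

Let $k\in\mathcal K(R)$. Removing the first term of its expansion gives $k=j+Q\mathbf e_c$, with $Q=p^{m_1}\le R_1$ and $j\in\mathcal K(R')$. Modulo $p$, the number $\binom{k_c}{Q}$ is a nonzero digit of $k_c$.

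By (7) and the identity $z\,\mathcal C^v(\alpha)=\mathcal C^v(z^{p^v}\alpha)$, the map $y\mapsto d_1d_0\beta_j(y\mathbf e_c)$ has the form (5). So Lemma 2 gives
$$\|wd_1d_0\alpha_ky^Q\|\le q^\kappa\varepsilon_j\qquad(y\in V_c').$$
By (6), $q^\kappa\varepsilon_j<q^{-Q(\rho+1)}$. Lemma 3 now gives
$$\|wd_1d_0\alpha_kg_c^Q\|\le q^{-|k|N+u+b+\kappa+Q(2\rho+1)}.$$
The remaining factor of $d$ has degree at most $nR_1\rho$. Multiplying by it and using (6) completes the induction. ∎

In $n$ variables, define $S_N(f)$ by averaging over $G_N^n$, and define $H_N(f)$ with $q^{|k|N}$ in place of $q^{kN}$.

**Theorem 5.** *Let $1\le s_0\le n(p-1)(L+1)$. Put $Q_i=p^{L-\lfloor(i-1)/(n(p-1))\rfloor}$ and*
$$J_*=400n(L+1)\sum_{s=1}^{s_0}\sum_{i=1}^s2^iQ_i.$$
*Let $f$ be a reduced polynomial in $n$ variables, of degree at most $D$, with all digit sums at most $s_0$. Then*
$$|S_N(f)|\ll\min\big(H_N(f),q^N\big)^{-1/J_*}.$$

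The condition on digit sums is automatic for $s_0=n(p-1)(L+1)$. For $n=1$, this choice gives $J_*=J$.

*Proof.* Put $B_s=B(Q_1,\dots,Q_s)$, so that $J_*=4\sum_{s\le s_0}B_s$. If $|k|\le D$, then every $m_i$ in the expansion of $k$ is at most $L$, and each value occurs at most $n(p-1)$ times. So every exponent of $f$ with digit sum $s$ lies in $\mathcal K(Q_1,\dots,Q_s)$.

Let $\eta_0$ be large enough for Proposition 4 with each of these tuples. We may assume that $S_N(f)\ne0$. Put $\eta=\max(\eta_0,-\log_q|S_N(f)|)$. Since $|S_N(f)|\le q^{\eta_0-\eta}$, it suffices to show that $J_*\eta<N$ implies $H_N(f)\le q^{J_*\eta}$.

Assume that $J_*\eta<N$, and put $u_s=\sum_{s<i\le s_0}\lfloor B_i\eta\rfloor$. For $s=s_0,\dots,0$ we construct $d^{(s)}\ne0$ with
$$\deg d^{(s)}\le u_s,\qquad\|d^{(s)}\alpha_k\|\le q^{-|k|N+u_s}\quad\text{whenever }s(k)>s.\tag{8}$$
Start with $d^{(s_0)}=1$. Suppose that (8) holds for some $s\ge1$, and put
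$$W(x)=e\Big(\sum_{s(k)>s}\alpha_kx^k\Big).$$
For $x\in G_N^n$ and $y\in(d^{(s)}G_{N-u_s})^n$, we have $(x+y)^k-x^k=d^{(s)}z$, where $z\in A$ and $|z|\le q^{|k|(N-1)-u_s}$. If $s(k)>s$, then (8) gives
$$\|\alpha_kd^{(s)}z\|\le q^{-|k|}\le q^{-2}.$$
Hence $W(x+y)=W(x)$.

Since $u_s+4B_s\eta\le J_*\eta<N$, Proposition 4 applies to $W$ and the remaining terms of $f$, with $d_0=d^{(s)}$ and $u=u_s$. Let $d$ be the polynomial it provides. Nonzero absolute values are integer powers of $q$, so $d^{(s-1)}=d\,d^{(s)}$ satisfies (8) for $s-1$.

Finally, (8) with $s=0$ gives $H_N(f)\le q^{u_0}\le q^{J_*\eta}$. ∎

## 4. The major arcs and Theorem B

We adapt Hua's induction for complete sums, reducing the polynomial again after each translation.

Let $F$ be a local field of characteristic $p$, with ring of integers $O$, uniformiser $\pi$ and residue field of size $\ell$. Let $\psi$ be an additive character that is trivial on $O$ but not on $\pi^{-1}O$. Give $O$ measure 1.

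For a nonzero reduced $f\in F[x]$, the *pole order* $r$ is the least integer with $\pi^rf\in O[x]$. Let $\mu+1$ be the degree of $\pi^rf$ modulo $\pi$. This degree is prime to $p$, so $\pi^rf'$ has degree exactly $\mu$ modulo $\pi$.

**Lemma 6.** *Suppose that $\deg f\le D$ and $r\ge1$, and put $I(f)=\int_O\psi(f(x))\,dx$. Then*
$$|I(f)|\le\mu\,\ell^{-r/(\mu+1)}.$$
*If $\ell\ge D^{D^2}$, then also $|I(f)|\le\ell^{-r/(\mu+1)}$.*

*Proof.* We use induction on $r$. The second bound follows from the first if $\mu\le1$. If $\mu\ge2$ and $\ell\ge D^{D^2}$, then $\mu\le\ell^{1/(\mu(\mu+1))}$, so
$$\mu\,\ell^{-r/\mu}\le\ell^{-r/(\mu+1)}.\tag{9}$$
For $r=1$, Weil's bound gives $|I(f)|\le\mu\ell^{-1/2}$, and both claims follow.

Let $r\ge2$. Fix $\xi\in O$, and let $\nu\ge0$ be its multiplicity as a root of $\pi^rf'$ modulo $\pi$.

If $c\in\pi^{-r}O$ and $v\ge1$, the character $z\mapsto\psi(cz^{p^v})$ is trivial on $\pi^{r-1}O$. It therefore equals $z\mapsto\psi(c'z)$ for some $c'\in\pi^{1-r}O$. Apply this to the nonconstant terms of $f(\xi+y)$ whose exponents are divisible by $p$. We obtain a reduced $f_\xi\in\pi^{-r}O[y]$, of degree at most $D$, with
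$$\psi(f(\xi+y))=\psi(f(\xi))\,\psi(f_\xi(y)),\qquad\pi^rf_\xi'(y)\equiv\pi^rf'(\xi+y)\pmod\pi.$$
Thus the lowest term of $\pi^rf_\xi$ modulo $\pi$ has degree $\nu+1$.

In the reduced polynomial $f_\xi(\pi y)$, the coefficient of $y^{\nu+1}$ has pole order $r-\nu-1$, and all higher coefficients have smaller pole order. The invariants $r_1,\mu_1$ of this polynomial therefore satisfy
$$r-\nu-1\le r_1<r,\qquad\mu_1\le\nu.$$

We claim that the class $\xi+\pi O$ contributes at most $\nu\ell^{-r/(\nu+1)}$ to $|I(f)|$. If $r_1\ge1$, induction bounds its contribution by
$$\ell^{-1}\mu_1\ell^{-r_1/(\mu_1+1)}\le\nu\,\ell^{-r/(\nu+1)}.$$
If $r_1\le0$, then $\nu+1\ge r\ge2$, and the trivial bound $\ell^{-1}$ suffices. When $\ell\ge D^{D^2}$, the same reasoning also gives the bound $\ell^{-r/(\nu+1)}$.

The multiplicities $\nu$ sum to at most $\mu$, which proves the first assertion. For the second, if some root has $\nu=\mu$, then only its class contributes and we are done. Otherwise the total is at most $\mu\ell^{-r/\mu}$, and (9) applies. ∎

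**Proof of Theorem B.** Put $H=H_N(f)$. If $H\ge q^N$, use Theorem 5. So suppose that $H<q^N$.

Let $g$ be monic and attain the minimum defining $H$. Write $\alpha_k=a_k/g+\theta_k$, with $a_k\in A$ and $|g\theta_k|=\|g\alpha_k\|$. By minimality, $g$ and the $a_k$ have no common factor. We have
$$H=|g|q^b,\qquad\text{where }q^b=\max\big(1,\max_kq^{kN}|\theta_k|\big).$$

Put $\Theta(x)=\sum\theta_kx^k$ and $M=N-b-1$, so that $M\ge\deg g$. If $x,y\in K_\infty$ with $|x|<q^N$ and $|y|<q^M$, then $|\Theta(x+y)-\Theta(x)|\le q^{-2}$. Each coset of $G_M$ in $G_N$ covers the residues modulo $g$ equally often. This gives the usual factorisation
$$S_N(f)=\mathbb E_{x\bmod g}\,e\Big(\sum_k\frac{a_kx^k}g\Big)\cdot\int_{|y|\le1}e\big(\Theta(t^{N-1}y)\big)\,dy,\tag{10}$$
where the ball $|y|\le1$ has measure 1.

By partial fractions and the Chinese remainder theorem, the first factor is a product over the prime powers $\varpi^r$ exactly dividing $g$. Each term is an integral as in Lemma 6 over the $\varpi$-adic completion, with pole order exactly $r$. The character is $\psi(z)=e(z')$, where $z'\in A[1/\varpi]$ and $z-z'$ is $\varpi$-integral. Only $O(1)$ primes have $|\varpi|<D^{D^2}$, so the first factor is $O(|g|^{-1/D})$.

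The second factor is trivially $O(q^{-b/D})$ if $b\le D$. Otherwise apply Lemma 6 with $F=K_\infty$, $\pi=1/t$ and $\psi(z)=e(z/t^2)$. The polynomial $t^2\Theta(t^{N-1}y)$ has pole order at least $b-D$, so the factor is again $O(q^{-b/D})$.

Hence (10) is $O(H^{-1/D})$. ∎

## 5. Discrepancy and sharpness

**The size of $J$.** If $p=2$, every summand in (1) equals $2^{L+1}$. So $J=400\cdot2^L(L+1)^2(L+2)$.

If $p$ is odd, put $\zeta=p^{1/(p-1)}/2\le\sqrt3/2$. The summand in (1) is at most $2^ip^{L+1-i/(p-1)}=2^\sigma\zeta^{\sigma-i}$. So the double sum is at most $2^\sigma(1-\zeta)^{-2}$, and $2^\sigma\le2^{p-1}D^{(p-1)/\log_2p}$. This proves (2).

The terms with $i=1$ show that $J\ge800(p-1)p^L\ge3(D+1)$. To obtain (3), use Theorem 5 with $\min(s_0,\sigma)$ as the bound on digit sums, and note that $Q_i\le D$.

**Proof of Theorem A.** Put $H=H_N(\alpha_kx^k)$. For $0\ne m\in A$, the coefficient of $x^k$ in $(mf)^\flat$ is $m\alpha_k$, because $k$ is isolated. Hence $H_N((mf)^\flat)\ge H/|m|$, and Theorem B gives
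$$|S_N(mf)|\ll(|m|/H)^{1/D}+q^{-N/J}.$$

For every $M\ge1$ we have
$$\Delta_N(f)\le q^{-M}+\max_{0\ne m\in G_M}|S_N(mf)|.$$
Indeed, by orthogonality, the maximum bounds the error for each cylinder of measure at least $q^{-M}$. Every smaller cylinder lies in one of measure $q^{-M}$. Choosing $q^M\asymp H^{1/(D+1)}$ proves the stated bound.

If $\alpha_k$ is irrational, then $\|g\alpha_k\|>0$ for every $g\ne0$, so $H\to\infty$ with $N$. If $\alpha_k$ is Diophantine and $g$ attains $H$, then
$$H^{-2}\ll_{\alpha_k}\|g\alpha_k\|\le Hq^{-kN}.$$
Thus $H\gg_{\alpha_k}q^{kN/3}$. Since $J\ge3(D+1)$, we obtain $\Delta_N(f)\ll_{\alpha_k}q^{-N/J}$. ∎

**Proof of Theorem C.** (1) Let $\varpi$ be irreducible, $f=x^D/\varpi^D$ and $N\ge D\deg\varpi$. Then $H_N(f)=|\varpi|^D$. Replacing $x$ by $x+\varpi^{D-1}y$ multiplies $e(f(x))$ by $e(Dx^{D-1}y/\varpi)$. So the terms with $\varpi\nmid x$ sum to zero, and
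$$S_N(f)=|\varpi|^{-1}=H_N(f)^{-1/D}.$$
Now let $N\to\infty$, and then $|\varpi|\to\infty$.

(2) Put $M=\lceil N/Q\rceil$ and $I_N=\{i:0<i<N,\ Q\nmid i\}$, a set of size $N-M$. Choose $\beta\in\mathbb T$ at random. For each nonzero $z\in A$, the element $\{z\beta\}$ is uniform on $\mathbb T$.

Consider the event that, for some nonzero $z\in G_M$, the coefficient of $t^{-i}$ in $z\beta$ vanishes for all $i\in I_N$. Its probability is at most $q^{2M-N}$, which is summable in $N$ because $Q\ge3$. By Borel–Cantelli, we can fix a Diophantine $\beta$ for which this event fails for all large $N$. Put $\alpha=\beta^Q/t$.

We first check that $\alpha$ is Diophantine. Write a nonzero $g\in A$ as $\sum_{0\le a<Q}t^ag_a^Q$. Then
$$\{g\beta^Q\}=\sum_at^a\{g_a\beta\}^Q,$$
and the summands involve disjoint sets of powers of $t$. Choosing $a$ with $g_a\ne0$ gives
$$q\|g\alpha\|\ge\|g\beta^Q\|\ge\|g_a\beta\|^Q\gg_\beta|g_a|^{-2Q}\ge|g|^{-2}.$$

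Next, write $x\in G_N$ uniquely as $z^Q+y$, with $z\in G_M$ and $y$ in the $\mathbb F_q$-span of $\{t^i:i\in I_N\}$. The coefficient of $t^{-1}$ in $\alpha x^{Q+1}$ is the constant coefficient of $(z^Q+y)(\beta x)^Q$. The product $y(\beta x)^Q$ has zero constant coefficient, and the trace is invariant under $Q$-th powers. Hence
$$e(\alpha x^{Q+1})=e(z\beta x/t)=e(\beta z^{Q+1}/t)\,e(z\beta y/t).$$
For large $N$, our choice of $\beta$ makes the average over $y$ vanish unless $z=0$. Therefore $S_N(\alpha x^{Q+1})=q^{-M}$.

Finally, $e(\cdot)$ has mean zero on $\mathbb T$ and is constant on each of the $q$ cylinders of measure $1/q$. So $|S_N(f)|\le q\Delta_N(f)$ for every $f$, which gives the lower bound for the discrepancy. ∎
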